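\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\cL{{\mathcal L}}
\def\a{{\alpha}}
\def\b{{\beta}}
\def\ha{{\hat a}}
\def\hA{{\hat A}}
\def\tP{{\tilde P}}
\def\supp{\operatorname{supp}}

\begin{document}

\title[Localization of tensor product Jacobi kernels]
{Localization of tensor product Jacobi kernels\\ via the three-term recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Ivanov, Petrushev and Xu on the rapid
decay of tensor product Jacobi kernels with smooth cutoff functions.
The decay is obtained by iterating one summation by parts formula, which is read
off from a three-term recurrence. No product formula, heat kernel, wave equation
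or Fourier transform is involved.
Sub-exponential localization follows from the same estimate.
\end{abstract}

\maketitle

\section{Introduction}

Our aim in this note is to prove by elementary means the localization theorem on
which Ivanov, Petrushev and Xu \cite{IPX2} base their theory of needlets and of
weighted Triebel-Lizorkin and Besov spaces on the cube. It concerns the kernels
\begin{equation}\label{def-Lambda}
\Lambda_n(x,y):=\sum_{\nu\in\NN_0^d}\hA\Big(\frac{\nu}{n}\Big)
\prod_{i=1}^d\tP_{\nu_i}^{(\a_i,\b_i)}(x_i)\tP_{\nu_i}^{(\a_i,\b_i)}(y_i),
\quad x,y\in[-1,1]^d,
\end{equation}
built from orthonormal Jacobi polynomials with $\a_i,\b_i\ge-1/2$.
Suppose that $\hA$ is smooth and compactly supported, and that its normal
derivatives vanish on the coordinate planes.
The theorem \cite[Theorem~4.1]{IPX2} then says that, suitably normalized,
$\Lambda_n(x,y)$ decays like $(1+n\rho(x,y))^{-k}$ for every $k$, where
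$$
\rho(x,y):=\max_{1\le i\le d}|\arccos x_i-\arccos y_i|.
$$
Its full statement, with finite smoothness, is Theorem~\ref{thm:main} below.

\subsection{The known proofs}

As observed in \cite{IPX2}, the case $d>1$ follows quickly from the case $d=1$,
and we keep this reduction. The difficulty lies in the univariate estimate, which
must be uniform up to the endpoints. We know of two approaches to it.

The first, followed in \cite{IPX2}, begins with the special case $y=1$
(see also \cite{BD,PX1}). One sums by parts repeatedly, raising $\a$ at each step,
estimates the resulting coefficients by induction, and considers several ranges
of $x$. For general $y$ one then appeals to Petrushev and Xu \cite{PX1}, who use
Koornwinder's product formula \cite{K} and estimate the double integral that it
produces. The limit cases $\a=-1/2$ or $\b=-1/2$ are treated in \cite{IPX1}.
This is also the route described in the survey \cite{X}.

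The second approach is the functional calculus of Coulhon, Kerkyacharian and
Petrushev \cite{CKP,KP}, extended to product spaces in \cite{GKP}; see also
\cite{FM}. It starts from Gaussian bounds for the heat kernel. In \cite{KP} these
are turned into finite speed of propagation for the wave equation, which is
applied through the Fourier transform of the cutoff function, in the spirit of
\cite{CGT}.

\subsection{The idea of the proof}

A trigonometric sum $\sum f(m)e^{im\theta}$ is localized because multiplying it by
$2\cos\theta-2$ replaces $f$ by its second difference. We show that Jacobi kernels
behave in the same way in the variables
$$
u=2\sin(\theta/2),\quad v=2\sin(\phi/2),
\qquad\mbox{where}\quad x=\cos\theta,\quad y=\cos\phi.
$$
By symmetry one may assume that $\theta+\phi\le\pi$, and then $|u-v|$, unlike
$|x-y|$, is comparable to $\rho(x,y)$. Multiplication by $(u-v)^2$ turns a kernel
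into two kernels of the same form, at the cost of two derivatives of the cutoff
function (Lemma~\ref{lem:parts}). The proof consists in repeating this step.

Some of the ingredients have a history. The quadratic substitution is classical
\cite[Chapter~I, \S8]{C}. Trading powers of $x-y$ for differences of the cutoff
function is the usual method for Hermite expansions; see Thangavelu
\cite[\S3.2]{T} and \cite{PX2}. Identity \eqref{five-term} below is a second order
relative of the Christoffel-Darboux formula, akin to Osilenker's representations
of Fej\'er kernels (see e.g.\ \cite{O}), and we claim no priority for it.
What we have not seen elsewhere is its iteration on even functions in the
variable $u$, which treats the interior and the endpoints at once.

\subsection{Plan of the note}

The univariate estimate occupies \S\ref{sec:one}. In \S\ref{sec:cube} we deduce the
main theorem and, as a by-product, its sub-exponential version.
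The methods are compared in \S\ref{sec:discussion}. The applications to frames and
function spaces are not revisited here.

\smallskip

\noindent
{\bf Notation.}
We write $\|\cdot\|$ for the uniform norm and $D_\ell$ for
$\partial/\partial t_\ell$; $n$ is a positive integer and $0^0:=1$.
Cutoff functions may be complex-valued. Unless stated otherwise, $c$ denotes a
constant, not always the same, that depends only on $\a$, $\b$ and $d$.

\section{Localized Jacobi kernels on the interval}\label{sec:one}

\subsection{Classical facts and the univariate estimate}

Fix $\a,\b\ge-1/2$ and put $\lambda:=\a+\b+1\ge0$. Let $\tP_j^{(\a,\b)}$ be the
orthonormal polynomials, with positive leading coefficients, for the weight
$w_{\a,\b}(x):=(1-x)^\a(1+x)^\b$ on $[-1,1]$. They have the symmetry
$\tP_j^{(\a,\b)}(-x)=(-1)^j\tP_j^{(\b,\a)}(x)$.

We quote two facts from Szeg\H{o}'s book
\cite[(4.21.6), (4.3.3), Theorem~7.32.2]{Sz}.
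First, for $\lambda>0$ the square of the leading coefficient of $\tP_j^{(\a,\b)}$ is
\begin{equation}\label{leading}
\frac{\Gamma(2j+\lambda)\,\Gamma(2j+\lambda+1)}
{2^{2j+\lambda}\,j!\,\Gamma(j+\lambda)\,\Gamma(j+\a+1)\,\Gamma(j+\b+1)}.
\end{equation}
Second,
\begin{equation}\label{szego}
|\tP_j^{(\a,\b)}(\cos\theta)|\le c\,(\theta+j^{-1})^{-\a-1/2},
\quad 0\le\theta\le\pi/2,\quad j\ge1.
\end{equation}
Set
$$
w_{\a,\b}(n;x):=(1-x+n^{-2})^{\a+1/2}(1+x+n^{-2})^{\b+1/2}.
$$
By symmetry, \eqref{szego} gives $\tP_j^{(\a,\b)}(x)^2\le c/w_{\a,\b}(j;x)$ on
$[-1,1]$. Since $w_{\a,\b}(n;x)$ is bounded and does not increase with $n$,
we have for $N\ge n$
\begin{equation}\label{size}
\tP_j^{(\a,\b)}(x)^2\le\frac{c}{w_{\a,\b}(N;x)}
\le\frac{c\,(N/n)^{2\lambda}}{w_{\a,\b}(n;x)},
\quad 0\le j\le N.
\end{equation}

The goal of this section is the following bound for
$$
L_n(x,y):=\sum_{j=0}^\infty\ha\Big(\frac jn\Big)\tP_j^{(\a,\b)}(x)\tP_j^{(\a,\b)}(y).
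$$

\begin{theorem}\label{thm:one}
Let $r\ge0$ be an integer, and let $\ha\in C^{2r}[0,\infty)$ be supported in
$[0,2]$, with $\ha^{(m)}(0)=0$ for $1\le m\le2r$. Then for $x,y\in[-1,1]$
\begin{equation}\label{est-one}
\big(n\rho(x,y)\big)^{2r}|L_n(x,y)|
\le\frac{c\,9^r\|\ha^{(2r)}\|\,n}{\sqrt{w_{\a,\b}(n;x)\,w_{\a,\b}(n;y)}},
\end{equation}
where $c$ depends only on $\a$ and $\b$.
\end{theorem}

\subsection{Summation by parts in the half-angle variable}

For $u\in[-2,2]$ write $x=1-u^2/2$ and define
$$
g_{2j}(u):=(-1)^j\tP_j^{(\a,\b)}(x),\qquad
g_{2j+1}(u):=(-1)^j\frac{u}{\sqrt2}\,\tP_j^{(\a+1,\b)}(x),\qquad j\ge0.
$$
Thus $g_m$ is a polynomial of degree $m$ and $g_m(-u)=(-1)^mg_m(u)$.
Because $u^2/2=1-x$, the $g_m$ are orthonormal on $[-2,2]$ for the even weight
$\frac12|u|\,w_{\a,\b}(1-u^2/2)$. Hence
\begin{equation}\label{recurrence}
u\,g_m(u)=b_{m+1}g_{m+1}(u)+b_mg_{m-1}(u),
\end{equation}
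where $b_m$, $m\ge1$, is the leading coefficient of $g_{m-1}$ divided by that of
$g_m$. We put $g_m:=0$ for $m<0$ and $b_m:=0$ for $m\le0$, so that
\eqref{recurrence} holds for all $m\in\ZZ$.

If $\lambda\ne0,1$, then by \eqref{leading} we have for $j\ge0$
$$
b_{2j}^2=\frac{4j(j+\b)}{(2j+\lambda-1)(2j+\lambda)},\qquad
b_{2j+1}^2=\frac{4(j+\lambda)(j+\a+1)}{(2j+\lambda)(2j+\lambda+1)}.
$$
Let $\mu:=\a+\frac12$ and $\kappa:=\mu^2-\b^2+\frac14$.
With $t=m+\lambda$ and $\sigma=(-1)^m$, both formulas read
\begin{equation}\label{partial}
b_m^2=\frac{(t-\frac12-\sigma\mu)^2-\b^2}{t(t-1)}
=1+\frac{\kappa-\sigma\mu}{t-1}-\frac{\kappa+\sigma\mu}{t},
\quad m\ge0.
\end{equation}

To a compactly supported function $f$ on $\RR$ we attach the kernel
$$
K[f](u,v):=\sum_{m=0}^\infty f(m+\lambda)\,g_m(u)g_m(v).
$$

\begin{lemma}\label{lem:parts}
Let $k\ge0$ and $u,v\in[-2,2]$. Suppose $f\in C^{k+2}(\RR)$ is even and vanishes
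for $|t|\ge R$. Then there are even functions $f_1,f_2\in C^k(\RR)$, vanishing for
$|t|\ge R+2$, such that
\begin{equation}\label{parts}
(u-v)^2K[f](u,v)=K[f_1](u,v)+K[f_2](u,-v)
\end{equation}
and, with $c_0:=8(|\kappa|+\mu)$,
\begin{equation}\label{two-der}
\|f_1^{(k)}\|+\|f_2^{(k)}\|\le\Big(8+\frac{c_0}{k+1}\Big)\|f^{(k+2)}\|.
\end{equation}
\end{lemma}

\noindent
{\bf Proof.}
The function $F(t):=f(t+1)-f(t-1)$ is odd. Put
\begin{gather*}
G(t):=\frac{F(t-1)}{t-1}+\frac{F(t+1)}{t+1},\qquad
H(t):=\frac{F(t-1)+F(t+1)}{t},\\
E(t):=f(t+1)-2f(t)+f(t-1),
\end{gather*}
and define
$$
f_1:=uvE+F(\cdot-1)-F(\cdot+1)+\kappa(G-H),\qquad f_2:=-\mu(G+H).
$$
If $h\in C^{k+1}(\RR)$ is odd, then $h(t)/t=\int_0^1h'(st)\,ds$ is an even $C^k$
function on $\RR$, and its $k$th derivative is bounded by $\|h^{(k+1)}\|/(k+1)$.
Apply this to $h=F$ and to $h=F(\cdot-1)+F(\cdot+1)$. As
$\|F^{(k+1)}\|\le2\|f^{(k+2)}\|$, we find that $G$ and $H$ are even $C^k$
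functions with
$$
\|G^{(k)}\|,\ \|H^{(k)}\|\le\frac{4}{k+1}\|f^{(k+2)}\|.
$$
The functions $uvE$ and $F(\cdot-1)-F(\cdot+1)$ are even as well, and each has
$k$th derivative bounded by $4\|f^{(k+2)}\|$. This proves \eqref{two-der}.
All these functions vanish for $|t|\ge R+2$.

It remains to check \eqref{parts}. Let $X_m:=g_m(u)g_m(v)$. By \eqref{recurrence},
\begin{align*}
b_{m+2}^2X_{m+2}
&=\big(ug_{m+1}(u)-b_{m+1}g_m(u)\big)\big(vg_{m+1}(v)-b_{m+1}g_m(v)\big),\\
b_{m-1}^2X_{m-2}
&=\big(ug_{m-1}(u)-b_mg_m(u)\big)\big(vg_{m-1}(v)-b_mg_m(v)\big).
\end{align*}
Expand and add. By \eqref{recurrence} again, the four mixed terms add up to
$-(u^2+v^2)X_m$, so
\begin{equation}\label{five-term}
\begin{aligned}
(u-v)^2X_m&=uv(X_{m+1}-2X_m+X_{m-1})\\
&\quad+(b_m^2+b_{m+1}^2)X_m-b_{m+2}^2X_{m+2}-b_{m-1}^2X_{m-2}.
\end{aligned}
\end{equation}
Multiply by $f(m+\lambda)$, sum over $m\in\ZZ$, and shift the indices.
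With $t=m+\lambda$ this gives
$$
(u-v)^2K[f](u,v)=\sum_{m=0}^\infty
\big[uvE(t)+b_m^2F(t-1)-b_{m+1}^2F(t+1)\big]X_m.
$$
If $\lambda\ne0,1$, then by \eqref{partial} for $m$ and $m+1$ the bracket equals
$$
uvE(t)+F(t-1)-F(t+1)+(\kappa-\sigma\mu)G(t)-(\kappa+\sigma\mu)H(t)
=f_1(t)+\sigma f_2(t).
$$
Since $\sigma X_m=g_m(u)g_m(-v)$, we obtain \eqref{parts}. For fixed $f,u,v,\b$
both sides of \eqref{parts} are continuous in $\a$, so the identity also holds
for $\lambda=0,1$.
\qed

\subsection{Proof of Theorem~\ref{thm:one}}

Let $x=\cos\theta$ and $y=\cos\phi$ with $\theta,\phi\in[0,\pi]$. The assertion is
invariant under $(x,y,\a,\b)\mapsto(-x,-y,\b,\a)$, so we may assume that
$\theta+\phi\le\pi$. Put $u:=2\sin(\theta/2)$ and $v:=2\sin(\phi/2)$.
Then $x=1-u^2/2$, $y=1-v^2/2$, and
\begin{equation}\label{distance}
u+v\ge|u-v|=4\cos\frac{\theta+\phi}{4}\,\sin\frac{|\theta-\phi|}{4}
\ge\frac2\pi\,\rho(x,y).
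\end{equation}

For every even $f\in C^{2r}(\RR)$ that vanishes for $|t|\ge R$, and for both
signs, we have
\begin{equation}\label{iterated}
(u-v)^{2r}\big|K[f](u,\pm v)\big|
\le C_r\|f^{(2r)}\|\sum_{m+\lambda<R+2r}|g_m(u)g_m(v)|,
\end{equation}
where $C_r:=\prod_{i=0}^{r-1}\big(8+\frac{c_0}{2i+1}\big)$.
For $r=0$ this is the triangle inequality. To pass from $r$ to $r+1$, use
$(u-v)^2\le(u\mp v)^2$, apply Lemma~\ref{lem:parts} with $k=2r$ at the point
$(u,\pm v)$, and then apply \eqref{iterated} to $f_1$ and $f_2$.
Note that $C_r\le c\,9^r$, because $8+\frac{c_0}{2i+1}\le9$ for $i\ge c_0$.

Now choose
$$
f(t):=\ha\Big(\frac{\max\{|t|-\lambda,0\}}{2n}\Big),\qquad R:=4n+\lambda.
$$
This even function is in $C^{2r}(\RR)$ because $\ha^{(m)}(0)=0$ for
$1\le m\le2r$, and $\|f^{(2r)}\|=(2n)^{-2r}\|\ha^{(2r)}\|$.
Since $f(2j+\lambda)=\ha(j/n)$,
$$
L_n(x,y)=\tfrac12\big(K[f](u,v)+K[f](u,-v)\big).
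$$

The sum in \eqref{iterated} runs over $0\le m<4n+2r\le2N$, where $N:=(r+2)n$.
For these $m$,
$$
g_m(u)^2\le\frac{c}{w_{\a,\b}(N;x)}\le\frac{c\,(r+2)^{2\lambda}}{w_{\a,\b}(n;x)},
$$
and likewise for $v$ and $y$. For even $m$ this is \eqref{size}. For odd $m$ use
the first inequality in \eqref{size} with $\a+1$ in place of $\a$, together with
$(1-x)w_{\a,\b}(N;x)\le w_{\a+1,\b}(N;x)$.
Therefore \eqref{distance} and \eqref{iterated} yield
$$
\big(n\rho(x,y)\big)^{2r}|L_n(x,y)|
\le\Big(\frac\pi4\Big)^{2r}(r+2)^{2\lambda+1}\,
\frac{c\,9^r\|\ha^{(2r)}\|\,n}{\sqrt{w_{\a,\b}(n;x)\,w_{\a,\b}(n;y)}}.
$$
As $\pi<4$, the factor in front of the fraction is bounded in $r$, and
\eqref{est-one} follows.
\qed

\section{Localized tensor product kernels on the cube}\label{sec:cube}

From now on $\a,\b\in[-1/2,\infty)^d$ and
$W_{\a,\b}(n;x):=\prod_{i=1}^dw_{\a_i,\b_i}(n;x_i)$.
The main theorem \cite[Theorem~4.1]{IPX2} is the following.

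\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer, and let $\hA\in C^{3k-1}[0,\infty)^d$ be supported in
$[0,2]^d$. Assume that for $1\le m\le3k-1$
\begin{equation}\label{boundary}
D_\ell^m\hA(t)=0\quad\mbox{whenever}\quad t_\ell=0,\qquad \ell=1,\dots,d.
\end{equation}
Then for all $n\ge1$ and $x,y\in[-1,1]^d$
\begin{equation}\label{est-main}
|\Lambda_n(x,y)|
\le\frac{C\,n^d}{\sqrt{W_{\a,\b}(n;x)\,W_{\a,\b}(n;y)}}\big(1+n\rho(x,y)\big)^{-k},
\end{equation}
where $C=c(k,d,\a,\b)\max_\ell\|D_\ell^{3k-1}\hA\|$.
In particular, if $\hA\in C^\infty$ satisfies \eqref{boundary} for all $m\ge1$,
then \eqref{est-main} is valid for every $k>0$.
\end{theorem}

\noindent
{\bf Proof.}
Let $r\ge0$ be any integer such that $\hA\in C^{2r}$ and \eqref{boundary} holds
for $1\le m\le2r$. As in \cite{IPX2}, pick a coordinate $\ell$ at which the
maximum defining $\rho(x,y)$ is attained, and sum over $\nu_\ell$ first in
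\eqref{def-Lambda}. For fixed $\nu_i$, $i\ne\ell$, the inner sum is a univariate
kernel to which Theorem~\ref{thm:one} applies. Only indices $\nu_i<2n$ contribute,
so there are at most $(2n)^{d-1}$ such sums, and the remaining polynomial factors
are bounded by \eqref{size} with $N=2n$. Hence
\begin{equation}\label{est-cube}
\big(n\rho(x,y)\big)^{2r}|\Lambda_n(x,y)|
\le\frac{c\,9^r\max_\ell\|D_\ell^{2r}\hA\|\;n^d}{\sqrt{W_{\a,\b}(n;x)\,W_{\a,\b}(n;y)}}.
\end{equation}
Use this with $r=0$ if $n\rho(x,y)\le1$. Otherwise use it with
$r=\lceil k/2\rceil$, for which $k\le2r\le k+1\le3k-1$. Finally, integration from
$t_\ell=2$ gives $\|D_\ell^m\hA\|\le2\|D_\ell^{m+1}\hA\|$ for $0\le m<3k-1$, so the
constant has the stated form.
\qed

\smallskip

The constant $c$ in \eqref{est-cube} is independent of $r$. Optimizing in $r$
therefore gives the sub-exponential estimate \cite[Theorem~4.2]{IPX2} as well.
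Let $\cL:[0,\infty)\to[1,\infty)$ be non-decreasing, with
$M:=1+\int_0^\infty\frac{dt}{(t+1)\cL(t)}<\infty$.

\begin{theorem}\label{thm:subexp}
Let $\hA\in C^\infty[0,\infty)^d$ be supported in $[0,2]^d$ and satisfy
\eqref{boundary} for all $m\ge1$. Suppose that, for some $\gamma,\tilde\gamma>0$,
$$
\|\hA\|\le\gamma,\qquad
\|D_\ell^k\hA\|\le\gamma\,k!\,\big(\tilde\gamma M\cL(k-1)\big)^k,
\quad k\ge1,\quad 1\le\ell\le d.
$$
Then for all $n\ge1$ and $x,y\in[-1,1]^d$
$$
|\Lambda_n(x,y)|\le\frac{C\,n^d}{\sqrt{W_{\a,\b}(n;x)\,W_{\a,\b}(n;y)}}
\exp\Big\{-\frac{n\rho(x,y)}{3e\tilde\gamma M\cL(n\rho(x,y))}\Big\},
$$
where $C$ depends only on $d,\a,\b,\gamma,\tilde\gamma$.
\end{theorem}

\noindent
{\bf Proof.}
Put $s:=n\rho(x,y)$, $B:=\tilde\gamma M\cL(s)$ and $\tau:=s/(3eB)$, so that the
exponential factor is $e^{-\tau}$. If $B<1$, then
$\ln(1+s)\le M\cL(s)<1/\tilde\gamma$, and hence
$\tau\le e^{1/\tilde\gamma}/\tilde\gamma$. In this case, and also when $\tau<2$,
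it is enough to use \eqref{est-cube} with $r=0$.

Otherwise let $k=2r$ be the largest even integer not exceeding $\tau$.
Then $2\le k\le\tau\le s$, so
$$
\Big(\frac3s\Big)^k\|D_\ell^k\hA\|\le\gamma\Big(\frac{3kB}{s}\Big)^k
\le\gamma e^{-k}\le\gamma e^{2-\tau},
$$
and \eqref{est-cube} gives the result.
\qed

\section{Discussion}\label{sec:discussion}

The only quoted results in the above proof are the leading coefficient
\eqref{leading} and the bound \eqref{szego} on a single polynomial. The latter
carries no information about cancellation: it yields just the case $r=0$ of
\eqref{est-one}. All the decay comes from Lemma~\ref{lem:parts}.

Compared with the argument of \cite{IPX2,PX1,IPX1}, the separate theorem for
$y=1$, the product formula and the estimate of its integral all disappear.
Compared with \cite{CKP,KP,GKP}, no differential operator appears and every sum is
finite. Even if finite speed of propagation is proved directly, without the heat
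kernel, that method still has to approximate the cutoff function by band-limited
functions and estimate the error over the whole spectrum. On the other hand, it
applies in far greater generality, whereas our argument relies on the explicit
coefficients \eqref{partial}.

The boundary condition \eqref{boundary} enters at exactly one point: it makes the
even function $f$ in the proof of Theorem~\ref{thm:one} smooth. Evenness, in turn,
removes the poles of \eqref{partial}, just as it does for the Bessel operator
$f''+cf'/t$ and for Wilson's difference operator.

Finally, the proof gives slightly more than is stated. By \eqref{est-cube}, the
order $3k-1$ in Theorem~\ref{thm:main} can be lowered to $2\lceil k/2\rceil$.
Also, the proof of the sub-exponential estimate in \cite{IPX2} needs the cutoff
function to be constant in the normal direction near each coordinate plane
(see Remarks~2.8 and~3.3 there), while Theorem~\ref{thm:subexp} uses only
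\eqref{boundary}. Sub-exponential estimates by way of the wave equation can be
found in \cite{KP}.

\end{document}
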